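# The Berezinskii–Kosterlitz–Thouless law for percolation on spatial preferential attachment networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the infinite cluster emerges in the age-dependent random connection model, the local limit of age-based spatial preferential attachment. We consider any dimension $d\ge2$, power-law exponents $\tau>4$, and a sufficiently spread-out profile of bounded support. We show that the percolation probability satisfies $\log(1/\theta(p))\asymp(p-p_c)^{-1/2}$ as $p\downarrow p_c$. This is the Berezinskii–Kosterlitz–Thouless law of non-spatial growing networks, with an exponent that does not depend on the dimension. The same bounds hold for the giant component of the growing network. The critical value is not explicit, and the proof instead establishes scaling relations for pivotal edges across the scales of birth time.

**AMS-MSC 2010:** 60K35, 05C80

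## 1 Introduction and statement of results

### Motivation

Gracar, Lüchtrath and Mörters [11] identified the parameters for which age-based spatial preferential attachment networks have a percolation phase transition at a positive retention probability $p_c$. The question goes back to Jacob and Mörters [14]. It was recently settled for the degree-based model by Gracar and Mönch [12], and the one-dimensional phase diagram was studied further by Gracar and Lees [10]. These results say whether a transition exists. They do not say what kind of transition it is.

Without space the answer is known. The giant component of a growing network has density $\exp(-(c+o(1))/\sqrt{p-p_c})$, the singularity of Berezinskii, Kosterlitz and Thouless (BKT). This was predicted in [5, 7] and established for several models in [2, 21, 8]. The critical window was recently described in [15]. These proofs use branching processes or path counting and rely on an explicit formula for $p_c$.

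A spatial network is not locally a tree, and no formula for $p_c$ is known. Moreover, the critical exponents of ordinary percolation are expected to differ from their mean-field values below dimension six, however spread out the model is. It is therefore unclear whether the BKT law survives in a low-dimensional space. We prove that it does. To our knowledge this is the first determination of the order of the percolation transition in a spatial preferential attachment model.

### Framework

We use the age-dependent random connection model of [9, 11]. Its vertices $(x,t)$ form a Poisson process of unit intensity on $\mathbb R^d\times(0,1]$, and $t$ is the *birth time*. After bond percolation with retention probability $p$, two vertices $(x,t)$ and $(y,s)$ are adjacent, independently of all other pairs, with probability
$$p\,\rho\big(\beta^{-1}(s\wedge t)^\gamma(s\vee t)^{1-\gamma}|x-y|^d\big).$$
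The profile $\rho\colon[0,\infty)\to[0,1]$ is non-increasing, with $\int\rho(|x|^d)\,dx=1$. The degrees follow a power law with exponent $\tau=1+1/\gamma$, and $\beta$ sets the range of the edges. Let $\theta(p)$ be the probability that a typical vertex lies in an infinite cluster, and let $p_c=\inf\{p:\theta(p)>0\}$.

### Main result: the order of the phase transition

**Theorem 1.1 (BKT law).** *Let $d\ge2$ and $0<\gamma<\frac13$, and let $\rho$ have bounded support. There are $\beta_0,c,C,\varepsilon_0\in(0,\infty)$ such that, for every $\beta\ge\beta_0$, we have $0<p_c<1$, $\theta(p_c)=0$ and*
$$\exp\big(-C/\sqrt\varepsilon\big)\le\theta\big((1+\varepsilon)p_c\big)\le\exp\big(-c/\sqrt\varepsilon\big)\qquad\text{for all }0<\varepsilon\le\varepsilon_0 .$$
*Moreover, $\beta p_c\to(1-2\gamma)/4$ as $\beta\to\infty$.*

**Remarks:**

(i) The range $\beta$ is fixed while $\varepsilon\downarrow0$. The bounds therefore describe the true critical point of the spatial model, however closely it is approached.

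(ii) The limit of $\beta p_c$ shows that the bound $p_c\ge(1-2\gamma)/(4\beta)$ of [11] is asymptotically sharp.

(iii) We do not treat small $\beta$, profiles of unbounded support, or $\gamma\ge\frac13$. Nor do we show that $\sqrt\varepsilon\log\theta$ converges. The condition $\gamma<\frac13$ is needed for one application of Hölder's inequality, in Proposition 4.2. The condition $d\ge2$ is needed only in Section 5.

### Growing networks and the removal of old vertices

In the age-based preferential attachment network of [9], vertices arrive at rate one at uniform positions on the unit torus. They are joined by the rule above, with the torus distance and their actual birth times. Let $|\mathscr C_t|$ be the size of the largest percolation cluster at time $t$. For $r\in(0,1)$, let $p_c(r)$ be the percolation threshold of the infinite graph after all vertices born before time $r$ have been deleted.

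**Theorem 1.2.** *Under the assumptions of Theorem 1.1, let $\beta\ge\beta_0$.*

*(a) If $p=(1+\varepsilon)p_c$ with $0<\varepsilon\le\varepsilon_0$, then $e^{-C/\sqrt\varepsilon}\le|\mathscr C_t|/t\le e^{-c/\sqrt\varepsilon}$ with probability tending to one as $t\to\infty$.*

*(b) As $r\downarrow0$, we have $p_c(r)/p_c-1\asymp(\log 1/r)^{-2}$.*

The proof adds vertices from the youngest to the oldest and follows a weighted susceptibility $\chi_n$, where $e^{-n}$ is the current birth time. Its derivative $h(n)$ counts pivotal edges. We show that, in a coarse-grained sense,
$$(\log h)''\asymp h\qquad\text{and}\qquad\min_n h(n)\asymp\varepsilon .$$
Hence $\chi_n$ needs time of order $\varepsilon^{-1/2}$ to pass through a bottleneck, after which the graph percolates.

A bottleneck of this kind is the usual explanation of the BKT law in hierarchical networks with a finite-dimensional renormalization map, see for example [19]. No such map is available here. Instead we follow the strategy of Kesten [16], proving that pivotal probabilities are quasi-multiplicative and then differentiating them. The sign of the derivative is decided by a competition between pairs of edges that are pivotal in series and pairs that are pivotal in parallel.

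Section 2 estimates a single cluster and Section 3 a pair of distinct clusters. Section 4 contains the scaling relations. Section 5 shows that the graph percolates beyond the bottleneck, and Section 6 proves the theorems.

## 2 Growth of one cluster

### Levels

Write $t=e^{-u}$ and call $u$ the *level* of a vertex $\mathbf x=(x,u)$. The level of $\mathbf y$ is denoted $u_y$. After shrinking space by the factor $\beta^{1/d}$, the vertices have intensity $\beta\,d\mathbf x$, where $d\mathbf x=e^{-u}dx\,du$. The edges have probability $\lambda J/\beta$, where $\lambda=p\beta$ and
$$J(\mathbf x,\mathbf x')=\rho\big(e^{-\gamma(u\vee u')-(1-\gamma)(u\wedge u')}|x-x'|^d\big).$$
Both $d\mathbf x$ and $J$ are invariant under horizontal translations and under the *shifts* $(x,u)\mapsto(e^{s/d}x,u+s)$. With $\nu=\frac12-\gamma$,
$$\int J\big((0,u),(y,u')\big)e^{-u'}dy=e^{-\nu|u'-u|-(u'-u)/2}.\tag{2.1}$$
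This equals $e^{-(1-\gamma)(u'-u)}$ for $u'>u$ and $e^{\gamma(u-u')}$ for $u'<u$.

It is convenient to soften the cutoff at level zero. Let $\mathcal G$ have vertices on all of $\mathbb R^d\times\mathbb R$ and connection probability
$$\varphi=\lambda\beta^{-1}\iota(u\wedge u')\,J,\qquad\text{where }\iota(u)=\min(1,\max(u,0)).$$
Up to isolated vertices, the original graph contains $\mathcal G$ and is contained in $\mathcal G$ shifted down by one level. Let $\mathcal G_\ell$ be the subgraph on the levels at most $\ell$, and let $\mathcal C_\ell(\mathbf x)$ be the cluster of an added point $\mathbf x$ in $\mathcal G_\ell$.

We use Mecke's formula [17], and the FKG inequality, the BK inequality and Russo's formula for the random connection model [13]. If clusters are revealed one after another, what remains is a random connection model of smaller intensity. On the event that several clusters are distinct, they can therefore be coupled as subgraphs of independent copies. We refer to this as *domination*.

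### Exponents and weights

Fix $q\in(\frac43,2-2\gamma)$, which is possible as $\gamma<\frac13$. Put
$$a=(1-\gamma)/q\in(\tfrac12,\tfrac34),\qquad b=2-2/q\in(\tfrac12,1),$$
and fix $\zeta\in(0,\frac12)$ with $(a+\zeta)(1+\zeta)<1-\gamma$. The letter $\kappa$ denotes positive exponents depending only on $d$ and these choices. We fix $\eta>0$ small compared with all of them, and put $\Delta=\frac12-2\eta$ and $\lambda_*=\nu/2$. Throughout,
$$\lambda_*\le\lambda\le(1+\eta)\lambda_* .$$
The constants $c,C$ never depend on $\beta$, $\lambda$ or the levels. The term $o(1)$ refers to $\beta\to\infty$, uniformly in $\lambda$ and the levels.

For a finite set $D$ of points of level at most $\ell$, put
$$W_\ell(D)=\sum_{\mathbf x\in D}e^{(1-\gamma)(u-\ell)},\qquad Y_\ell(D)=\sum_{\mathbf x\in D}e^{a(u-\ell)}+e^{-\ell}\max_{\mathbf x\in D}|x-x_0|^d,\qquad V_\ell=Y_\ell+Y_\ell^4 .$$
Unless stated otherwise, $x_0$ is the position of the point from which $D$ is grown. Note that $W_\ell\le Y_\ell$.

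Let $\bar J\ge J$ be defined like $J$, with $\rho$ replaced by the indicator of a sufficiently long interval $[0,r_0]$. Put $f_D(\mathbf y)=\sum_{\mathbf x\in D}\bar J(\mathbf x,\mathbf y)$. With $\|f\|_{r,\ell}=(e^{-\ell}\int|f(x,\ell)|^rdx)^{1/r}$, we have
$$\|f_D\|_{1,\ell}\le CW_\ell(D),\qquad\|f_D\|_{q,\ell}\le CY_\ell(D).\tag{2.2}$$

The weighted susceptibility and its exit level are
$$\chi_n=\int_{-\infty}^ne^{\gamma(n-u)}\,\mathbb E\,W_n\big(\mathcal C_n((0,u))\big)\,du,\qquad T=T(\lambda)=\inf\{n\ge0:\chi_n\ge(1+2\eta)/\lambda_*\}.$$
Thus $\chi_n$ is $e^n/\beta$ times the spatial density of $\sum_DW_n(D)^2$, summed over the clusters of $\mathcal G_n$.

**Lemma 2.1.** *The function $\chi_n$ is non-decreasing and left-continuous in $n$ and $\lambda$. The set on which it is finite is open, and it is continuous there. Moreover, $T(\lambda_*)=\infty$.*

*Proof.* By shifting, raising $n$ by $s$ amounts to replacing $\iota(u)$ by $\iota(u+s)$. This gives monotonicity and left-continuity. All edges of $\mathcal G_n$ lie in a bounded range of levels, so $\chi_n<\infty$ exactly when the expected cluster sizes are bounded. Suppose this holds, and raise $\varphi$ by at most $\delta J/\beta$ on a bounded range of levels. Cutting paths at the new edges and using BK bounds the change in $\chi_n$ by a geometric series, which vanishes as $\delta\downarrow0$.

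A vertex added at level $n$ merges the clusters adjacent to it. By (2.1), their weights $W_n$ have expected sum at most $\lambda\chi_n$. By domination, the products of weights over ordered distinct pairs have expected sum at most $(\lambda\chi_n)^2$. Hence
$$\chi_n'\le-2\nu\chi_n+(1+\lambda\chi_n)^2 .$$
For $\lambda=\lambda_*$ the right-hand side equals $(1-\lambda_*\chi_n)^2$. Since $\chi_0=1/(2\nu)<1/\lambda_*$, we get $\chi_n\le1/\lambda_*$ for all $n$. ∎

Where $\chi_n$ is finite, the tree-graph inequality [1] bounds all moments of the cluster size locally uniformly. This justifies Russo's formula and the continuity of all derivatives used below. From now on, clusters are only grown up to levels at most $T$.

**Lemma 2.2.** *For $u\le\ell\le T$ and $r\in\{1,\dots,4\}$, we have $\mathbb E\big[Y_\ell(\mathcal C_\ell(\mathbf x))^r\big]\le Ce^{-\Delta(\ell-u)}$.*

*Proof.* Put $w(u,\ell)=\mathbb E\,W_\ell(\mathcal C_\ell(\mathbf x))$. Then $w(u,u)\le1+\lambda\chi_u$. Classifying vertices by the level at which they join the cluster gives
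$$w(u,\ell)\le e^{-(1-\gamma)(\ell-u)}w(u,u)+\lambda\int_u^\ell w(u,s)\,w(s,s)\,e^{-(1-\gamma)(\ell-s)}ds .$$
Below level $T$ we have $\lambda(1+\lambda\chi_s)\le\nu+2\eta$, so Gronwall's lemma yields $w(u,\ell)\le Ce^{-\Delta(\ell-u)}$.

The expected number of vertices at level $ds$ that are joined to $\mathbf x$ through lower vertices is thus at most $Ce^{-\Delta(s-u)}ds$. By symmetry, a point at level $s$ is joined through lower vertices to at most $Ce^{(1-\Delta)(s-u')}du'$ vertices at level $du'$, on average. As in the skeleton decomposition of [11], we split a path at its highest vertex. This gives
$$\mathbb E\,\#\{\mathbf y\in\mathcal C_\ell(\mathbf x)\setminus\{\mathbf x\}:u_y\in du'\}\le Ce^{-\Delta(\ell-u)}e^{(1-\Delta)(\ell-u')}du'.\tag{2.3}$$

Now bound the $r$th moment of the sum in $Y_\ell$ by the tree-graph inequality, and integrate from the leaves. By (2.3), a weight $e^{\sigma(u'-\ell)}$ with $\sigma>1-\Delta$ is turned into $Ce^{\Delta(u-\ell)}$. The leaves carry $\sigma\ge a$ and the branch points carry $\sigma\ge2\Delta$. This proves the bound for the sum.

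For the radius, let $N_k$ be the largest number of vertices with level in $(\ell-k-1,\ell-k]$ on a self-avoiding path from $\mathbf x$ in $\mathcal G_\ell$. An edge whose higher endpoint is at level $u'$ has length at most $Ce^{u'/d}$. The radius is therefore at most $Ce^{\ell/d}\sum_{k\ge0}e^{-k/d}N_k$. Mark $v=rd$ vertices along a path, and use BK and (2.3), to get
$$\mathbb E N_k^v\le Ce^{-\Delta(\ell-u)}e^{(1-\Delta)k}e^{4\eta(v-1)k}.$$
Since $(1-\Delta)/v+4\eta<1/d$, Minkowski's inequality completes the proof. ∎

### Legs

Reveal a cluster $D$ of $\mathcal G_j$. Its neighbours above level $j$, its *exits*, form a Poisson process of intensity at most $Cf_D(\mathbf y)\,d\mathbf y$. We call any revealed set with this property, and with no further neighbours at levels up to $j$, a *leg at level $j$*. We write $D_\ell$ for the cluster into which it has grown at level $\ell$.

**Lemma 2.3.** *For a leg $D$ at level $j$, for $\ell=j+s\le T$ and for $r\le4$,*
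$$\mathbb E\big[Y_\ell(D_\ell)+Y_\ell(D_\ell)^r\big]\le Ce^{-\Delta s}W_j(D)+Ce^{-as}\big(Y_j(D)+Y_j(D)^r\big).$$

*Proof.* By domination, $Y_\ell(D_\ell)\le Ce^{-as}Y_j(D)+C\sum_{\mathbf z}Y_\ell(\mathcal C_\ell(\mathbf z))$. The sum runs over the exits below level $\ell$, and the clusters are independent. By Lemma 2.2, its first four cumulants are at most
$$CW_j(D)\int_j^\ell e^{-(1-\gamma)(u-j)}e^{-\Delta(\ell-u)}du\le Ce^{-\Delta s}W_j(D).$$
The claim follows because $2\Delta>a$. ∎

Let $D$ be a leg at level $j$, or a single added point of level at most $j$, in which case we put $Y_j(D)=1$. For a point $\mathbf s$ of level $\ell>j$, let $F_D(\mathbf s)$ be the probability that $\mathbf s$ is joined to $D$ through lower vertices. Then $F_D\le\lambda\beta^{-1}\mathbb Ef_{D_\ell}$. Hence (2.2), Lemmas 2.2 and 2.3, and Hölder's inequality give, for any $0\le F\le1$,
$$\beta\|F_D\|_{1,\ell}\le Ce^{-\Delta(\ell-j)}Y_j(D),\qquad\beta\|F_DF\|_{1,\ell}\le Ce^{-\Delta(\ell-j)}Y_j(D)\,\|F\|_{1,\ell}^{1-1/q}.\tag{2.4}$$

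**Lemma 2.4 (Isolation).** *Consider two objects. Each is either a leg at level $j$ with bounded $Y_j$, or an added point of level at least $j-1$. The added points have a bounded joint density on a set that is bounded after shifting $j$ to $0$, and if a leg is present they lie above level $j$. Then the two objects are connected in $\mathcal G_T$ with probability $o(1)$.*

*Proof.* Consider the highest vertex of a connecting path. If it is one of the added points, the first bound in (2.4) gives $O(1/\beta)$. Otherwise BK gives the bound $\int\beta\|F_{D_1}F_{D_2}\|_{1,\ell}\,d\ell=O(\beta^{1/q-1})$. ∎

Let $B_k=\{\mathbf x:u\le k,\ |x|^d\le e^k\}$. Let $\hat B_k$ be the set of points $\mathbf y$ with $\bar J(\mathbf x,\mathbf y)=1$ for some $\mathbf x\in B_k$.

**Lemma 2.5.** *Let $F(\mathbf s)=\mathbb P(\mathcal C_{u_s}(\mathbf s)\cap\hat B_k\ne\emptyset)$. Then $\|F\|_{1,\ell}\le Ce^{-\Delta(\ell-k)}$ for $k<\ell\le T$.*

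*Proof.* We estimate the volume of the set of translations of $\mathcal C=\mathcal C_\ell((0,\ell))$ that meet $\hat B_k$. Every vertex of $\mathcal C$ below level $k$ lies in a cluster of $\mathcal G_k$ attached to a vertex $\mathbf v\in\mathcal C$ above level $k$. We choose $\mathbf v$ so that it is joined to $(0,\ell)$ off that cluster.

The vertex $\mathbf v$ and its clusters contribute a ball. Its volume is at most $Ce^{k+\gamma(u_v-k)}$ plus $C$ times the sum of the $d$th powers of their radii. By BK and Lemma 2.2, the expectation of this sum is at most
$$C\int_{-\infty}^ke^{\gamma(u_v-u)}e^ke^{-\Delta(k-u)}du\le Ce^{k+\gamma(u_v-k)}.$$
Summing over $\mathbf v$ with (2.3) gives $Ce^ke^{(1-\Delta)(\ell-k)}$. Dividing by $e^\ell$ proves the claim. ∎

## 3 Two distinct clusters

Fix a top level $n\le T$. The aim of this section is to show that, up to constants, the chance that two clusters grow to level $n$ and stay distinct does not depend on how they start.

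We regard a point above level $n$ as an isolated cluster with $W_n=1$. By (2.1), $W_n(\{\mathbf w\})\le\int_{u_y>n}J(\mathbf w,\mathbf y)\,d\mathbf y$. A path to a vertex counted in $W_n$ can therefore be extended by a last step to such a point.

Multiply the vertex intensity by a function $0\le\psi\le1$. Add two points $\mathbf z,\mathbf z'$ of levels $u,u'$, with no edge between them, and let $K,K'$ be their clusters in $\mathcal G_n$. Put
$$\Gamma^\psi(\mathbf z,\mathbf z')=\mathbb E\big[W_n(K)W_n(K');\,K\ne K'\big],\qquad\Gamma=\Gamma^1 .$$
Call $(\psi,\mathbf z,\mathbf z')$ *$(k,\sigma)$-admissible*, for $\sigma\ge0$, if the following hold:

- $u,u'>k$;
- $|z|^d,|z'|^d\le e^{k+\sigma}$;
- $\psi=1$ outside $\{\mathbf x:u_x\le k,\ |x|^d\le e^{k+\sigma}\}$.

Its weight is $\omega=e^{a(u-k)+a(u'-k)+\zeta\sigma}$. For $0\le k\le n$, define
$$M_k=M(k,n)=e^{n-k}\sup\frac{\Gamma^\psi(\mathbf z,\mathbf z')}{\omega},\qquad M_k^*=\sup_{k\le\ell\le n}e^{-20\eta(\ell-k)}M_\ell ,$$
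where the first supremum is over all $\sigma$ and all admissible triples. By Lemma 2.2, $M_k\le Ce^{4\eta(n-k)}$. Taking both points just above level $n$ shows that $M_k\asymp1$ when $n-k$ is bounded.

### Restarting

**Lemma 3.1.** *Suppose that some clusters at level $j\le n$ have been revealed, among them distinct legs $D,D'$. Suppose that the intensity is reduced only at levels up to $j$, and that the revealed points and the region of reduced intensity lie in $\{|x|^d\le Ze^j\}$, with $Z\ge1$. Consider the event that $D_n\ne D_n'$ and that these contain no other revealed cluster. On this event, the conditional expectation of $W_n(D_n)W_n(D'_n)$ is at most*
$$Ce^{j-n}M_j\,W_j(D)\,W_j(D')\,Z^\zeta .$$
*Either leg may be replaced by an added point of level $u>j$ in that region. Its factor $W_j$ then becomes $e^{a(u-j)}$.*

*Proof.* On each extended path, consider the last exit of the leg, say $\mathbf y$ and $\mathbf y'$. The rest of the paths lies in the unrevealed process. This is Poisson, with a reduced intensity $\psi$, and in it $\mathbf y$ and $\mathbf y'$ have distinct clusters. By Mecke's formula, the expectation is at most $C\iint f_D(\mathbf y)f_{D'}(\mathbf y')\Gamma^\psi(\mathbf y,\mathbf y')\,d\mathbf y\,d\mathbf y'$. The triple is $(j,\sigma)$-admissible with $e^\sigma=CZe^{(u_y-j)+(u_{y'}-j)}$. The integral converges because $a+\zeta<1-\gamma$. ∎

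Start from a $(k,\sigma)$-admissible triple, and reveal at level $\ell\ge k$ the clusters of those starting points that are not above $\ell$. Lemma 3.1 and domination give
$$e^{n-k}\Gamma^\psi(\mathbf z,\mathbf z')\le Ce^{\ell-k}M_\ell\,(1+e^{k+\sigma-\ell})^\zeta\,\alpha\,\alpha'.\tag{3.1}$$
Here $\alpha=\mathbb E[Y_\ell(1+Y_\ell)]$ for the cluster of $\mathbf z$ if $u\le\ell$, and $\alpha=e^{a(u-\ell)}$ otherwise. The factor $\alpha'$ is defined likewise. An event determined by $\mathcal C_\ell(\mathbf z)$ may be inserted on the left and in $\alpha$.

In both cases $\alpha\le Ce^{-\Delta(\ell-k)}e^{a(u-k)}$. Hence
$$M_k\le Ce^{4\eta(\ell-k)}M_\ell\qquad\text{for }k\le\ell\le n.\tag{3.2}$$

**Lemma 3.2.** *Mark the vertices independently, with probabilities depending on their location. Let $F(\mathbf s)$ be the probability that $\mathcal C_{u_s}(\mathbf s)$ contains a marked vertex. Suppose that $\|F\|_{1,\ell}\le\xi e^{-\Delta(\ell-k)}$ for $k<\ell\le n$. Then, for a $(k,\sigma)$-admissible triple with $u\le n$, the event that $K$ contains a marked vertex contributes at most*
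$$C\omega M_k^*\big(\xi^\kappa+F(\mathbf z)^{1/2}\big)$$
*to $e^{n-k}\Gamma^\psi(\mathbf z,\mathbf z')$.*

*Proof.* Let $E_h$ be the event that $h\ge0$ is the first integer for which $\mathcal C_\ell(\mathbf z)$, with $\ell=(u+h)\wedge n$, contains a marked vertex. Then $\mathbb P(E_0)\le F(\mathbf z)$.

For $h\ge1$, some vertex with level in $(u+h-1,\ell]$ is joined through lower vertices to $\mathbf z$ and, disjointly, to a marked vertex. By BK and (2.4),
$$\mathbb P(E_h)\le Ce^{-\Delta h}(\xi e^{-\Delta h})^{1-1/q}.$$

Apply (3.1) with $E_h$ inserted. By Cauchy–Schwarz and Lemma 2.2, $\alpha\le Ce^{-\Delta h/2}\mathbb P(E_h)^{1/2}$. The remaining factors are at most
$$CM_k^*\,e^{(1-\Delta+20\eta)(u-k+h)}\,e^{a(u'-k)+\zeta\sigma}.$$
Since $1-\Delta+20\eta\le a$ and $24\eta<\frac\Delta2(1-\frac1q)$, the sum over $h$ satisfies the stated bound. ∎

We use two markings. If the vertices in $\hat B_{k-s}$ are marked, Lemma 2.5 gives $\xi=Ce^{-\Delta s}$. If the neighbours of an extra point of level at most $k$ are marked, (2.4) gives $\xi=C/\beta$.

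Restarting from revealed clusters reduces the intensity next to the new starting points. The following variant avoids this.

**Lemma 3.3.** *Let $u,u'\le\ell\le n$, and put $\pi_{\mathbf z}(d\mathbf y)=\mathbf 1\{u_y>\ell\}\,\mathbb Ef_{\mathcal C_\ell(\mathbf z)}(\mathbf y)\,d\mathbf y$. Then*
$$\Gamma^\psi(\mathbf z,\mathbf z')\le C\iint\Gamma^\psi(\mathbf y,\mathbf y')\,\pi_{\mathbf z}(d\mathbf y)\,\pi_{\mathbf z'}(d\mathbf y').$$

*Proof.* Give the edge $\mathbf x\mathbf y$ the length $1+|x-y|$, so that shortest paths are almost surely unique. By Mecke's formula, $\Gamma^\psi(\mathbf y,\mathbf y')$ is an integral over pairs of paths $P,P'$ starting at $\mathbf y,\mathbf y'$. The integrand is the product of their edge probabilities, the weights $W_n$ of their endpoints, and $\mathbb P(E_{P,P'})$. Here $E_{P,P'}$ is the event that, once they are added to the graph, $P$ and $P'$ are shortest paths and lie in distinct clusters. This event is decreasing.

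In $\Gamma^\psi(\mathbf z,\mathbf z')$, cut both extended shortest paths at their first points $\mathbf y,\mathbf y'$ above level $\ell$. Apply Mecke's formula to the final parts $P,P'$ only. Then $E_{P,P'}$ holds. So does the increasing event that $\mathbf z$ is joined to $\mathbf y$ and, disjointly, $\mathbf z'$ to $\mathbf y'$ through levels at most $\ell$. By FKG and BK, the probability of the intersection is at most the product of the three probabilities. Integrating gives the claim. ∎

### Comparison of starting points

Put
$$U_R(\ell)=\{\mathbf x:|x|^d\le e^{\ell+R},\ \ell<u_x\le\ell+R\},\qquad G_\ell^R=e^{n-\ell}\iint_{U_R(\ell)^2}\Gamma(\mathbf y,\mathbf y')\,d\mathbf y\,d\mathbf y'.$$

**Lemma 3.4.** *For every $L$ there is $R\ge1$ such that, whenever $1\le m\le L$ and $\ell=k+m\le n$,*
$$M_k\le Ce^{-\kappa m}M_\ell^*+C_L\,G_\ell^R ,$$
*where $C$ does not depend on $L$.*

*Proof.* Take an admissible triple. If $\sigma>m/2$, or if a starting point lies above $\ell$, then (3.1) gives $e^{n-k}\Gamma^\psi\le Ce^{-\kappa m}M_\ell\,\omega$.

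Otherwise $\psi=1$ outside $B=B_{k+m/2}$, and we apply Lemma 3.3. The new triples have weight at most $C\varpi(\mathbf y)\varpi(\mathbf y')$ at level $\ell$, where
$$\varpi(\mathbf y)=e^{a(u_y-\ell)}(1+e^{-\ell}|y|^d)^\zeta .$$
Let $\bar\pi$ be the density of $e^{\Delta(\ell-u)}\pi_{\mathbf z}$. By (2.2), Lemma 2.2 and the choice of $\zeta$,
$$\int\varpi^{1+\zeta}\bar\pi\,d\mathbf y\le C,\qquad\|\bar\pi\|_{q,v}\le Ce^{-a(v-\ell)}\quad(v>\ell).\tag{3.3}$$
The same holds for $\mathbf z'$. The normalizations cost a factor $e^{m-\Delta(\ell-u)-\Delta(\ell-u')}\le e^{4\eta m}\omega$.

If the clusters of $\mathbf y$ and $\mathbf y'$ avoid $\hat B$, restoring the full intensity does not change them. Lemma 3.2, with $\xi=Ce^{-\Delta m/2}$, therefore gives
$$e^{n-\ell}\big(\Gamma^\psi-\Gamma\big)(\mathbf y,\mathbf y')\le C\varpi(\mathbf y)\varpi(\mathbf y')M_\ell^*\big(\xi^\kappa+F(\mathbf y)^{1/2}+F(\mathbf y')^{1/2}\big),$$
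where we put $F=0$ above level $n$. By (3.3), $\int F\bar\pi\le C\xi^{1-1/q}$. By Hölder's inequality, this error therefore integrates to at most $Ce^{-\kappa m}M^*_\ell$.

It remains to integrate $\Gamma$. By (3.3), the integral of $\varpi\bar\pi$ over the set where $\mathbf y\notin U_R(\ell)$ or $\bar\pi(\mathbf y)>R$ tends to zero as $R\to\infty$, uniformly. For large $R$, pairs with a point in this set thus contribute at most $e^{-\kappa L}M_\ell$. The other pairs contribute at most $R^2G_\ell^R$. ∎

For lower bounds we insert explicit paths.

**Lemma 3.5.** *Let $m$ be large and $j,R\ge1$. Let $\mathbf c$ have level in $[(j-R)\vee\frac12,j]$ and satisfy $|c|^d\le Re^j$. There is a measure on sequences $(\mathbf v_1,\dots,\mathbf v_r,\mathbf z)$ with the following properties.*

*(i) Its density is at most the product of the values of $\beta\varphi$ along $\mathbf c,\mathbf v_1,\dots,\mathbf v_r,\mathbf z$.*

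*(ii) The $\mathbf v_i$ have levels in $(j,j+m]$, and $r$ is bounded in terms of $m$ and $R$.*

*(iii) The marginal of $\mathbf z$ has constant density $\varrho=c_Rm^{-C}e^{-m/2}$ on $U_R(j+m)$ and vanishes elsewhere. Here $C$ does not depend on $R$.*

*Proof.* A first step into the levels $[j+1,j+2]$ has mass at least $c_R$. As $\lambda\ge\lambda_*$, (2.1) shows that each later increment $s$ of the level has mass at least $e^{-s/2}$ times the symmetric probability density $\lambda_*e^{-\nu|s|}$.

Put $m'=m-3d\log m$. By gambler's ruin, with probability at least $c/m$ the corresponding random walk leaves $(j,j+m'-1]$ within $m^3$ steps by landing in $(j+m'-1,j+m']$. These paths have mass at least $c_Rm^{-1}e^{-m/2}$ and horizontal displacement at most $Ce^{(j+m)/d}$.

Next make $O(\log m)$ upward steps of size about one, at a cost $m^{-C}$, to reach the levels $[j+m-1,j+m]$. Since $J\ge c$ near the diagonal, $O_R(1)$ further steps reach every point of $U_R(j+m)$ with density at least $c_R$. Finally, multiply the measure by a function of $\mathbf z$ that is at most one, so as to make the density of $\mathbf z$ constant. ∎

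Let $Q_k=\{\mathbf x:|x|^d\le r_1e^k,\ k+\frac12<u_x\le k+1\}$, where $r_1\le1$ is so small that $J\ge c$ on $Q_k^2$. For $k\le n-1$, put
$$g_k=e^{n-k}\iint_{Q_k^2}\Gamma .$$
Then $g_k\le G^1_k$ and $g_k\le CM_k$.

**Proposition 3.6.** *For large $\beta$, we have $M_k^*\le Cg_k$ for $0\le k\le n-1$. Consequently,*
$$M_\ell\le Ce^{20\eta(\ell-k)}M_k\quad\text{and}\quad M_k\ge ce^{-20\eta(n-k)}\qquad(0\le k\le\ell\le n).\tag{3.4}$$

*Proof.* We first show that, for large $L$, for any $R\ge1$ and for $k+L+R\le n$,
$$g_k\ge c_RL^{-C}G^R_{k+L}-o(1)M^*_{k+L}.\tag{3.5}$$
Take $\mathbf c,\mathbf c'\in Q_k$. Consider paths from them to points $\mathbf z,\mathbf z'$ as in Lemma 3.5, with $j=k+1$ and $m=L-1$. Call such a pair of open paths *valid* if, after their edges are deleted, all their vertices lie in different clusters. Let $K,K'$ then be the clusters of $\mathbf z,\mathbf z'$.

If a valid pair exists, $\mathbf c$ and $\mathbf c'$ are not connected. Each edge of a valid path is a bridge. Every self-avoiding path from $\mathbf c$ to a vertex of $K$ therefore begins with the valid path, which ends at the first vertex above level $k+L$. Hence a pair of vertices belongs to $K\times K'$ for at most one valid pair. So $\Gamma(\mathbf c,\mathbf c')$ is at least the expected sum of $W_n(K)W_n(K')$ over valid pairs.

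Apply Mecke's formula to the vertices of the paths. If we required only that $\mathbf z\not\leftrightarrow\mathbf z'$ in the graph without the other path vertices, we would obtain $ce^L\varrho^2G^R_{k+L}$ after normalizing. Validity can fail in two further ways.

- The cluster of $\mathbf z$ or $\mathbf z'$ is adjacent to another path vertex. The path vertices have a bounded joint density, so Lemma 3.2 with $\xi=C/\beta$ bounds this loss by $o(1)M^*_{k+L}$.
- Two other path vertices are connected off these two clusters. Given the clusters, this has probability $o(1)$, by domination and Lemma 2.4. The loss is $o(1)M_{k+L}$.

This proves (3.5).

Next we bound the terms in the supremum defining $M_k^*$. Use Lemma 3.4 for $\ell\le k+L/2$, use (3.2) for $k+L/2<\ell\le k+L$, and use the definition of $M^*_{k+L}$ for larger $\ell$. This gives
$$M_k^*\le Ce^{-8\eta L}M^*_{k+L}+C_LG^R_{k+L},$$
with $R=R(L)$. We use (3.5) both with this $R$ and with $R=1$, and obtain
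$$M_k^*\le\big(Ce^{-8\eta L}+o(1)\big)M^*_{k+L}+C_L'\,g_k,\qquad g_k\ge cL^{-C}g_{k+L}-o(1)M^*_{k+L}.$$

Fix $L$ so large that $Ce^{-8\eta L}\le\frac18cL^{-C}$. For $n-L-R\le k\le n-1$ we have $M_k^*\le C$ and, by Lemma 2.4, $g_k\ge c$. Choose $C_1\ge2C'_L$ such that $M_k^*\le C_1g_k$ in this range.

Suppose that $M^*_{k+L}\le C_1g_{k+L}$. For large $\beta$, the second inequality gives $g_k\ge\frac12cL^{-C}g_{k+L}$. The first then gives $M_k^*\le(\frac12C_1+C_L')g_k\le C_1g_k$. The claim follows by downward induction. ∎

Call a leg at level $j\ge R+1$ *$R$-good* if $Y_j\le R$ and it contains a vertex above level $j-R$.

**Lemma 3.7 (Gluing).** *Fix $R$ and let $\beta$ be large. Condition on at most four distinct clusters at level $j\le n$ that are $R$-good with $x_0=0$, and let $D,D'$ be two of them. Possibly also add a point $\mathbf s$, uniformly distributed in a set $Q_{j+m_1}$ below level $n$, where $1\le m_1\le R$. Then*
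$$\mathbb E\big[W_n(D_n)W_n(D_n');\ \text{the given clusters and }\mathbf s\text{ lie in distinct clusters of }\mathcal G_n\big]\ge c_Re^{j-n}M_j .$$

*Proof.* If $n-j$ is bounded, this follows from Lemma 2.4. Otherwise repeat the proof of (3.5), starting from the highest vertices of $D$ and $D'$. Use the paths of Lemma 3.5 that end in $Q_{j+m}$, and include the given clusters and $\mathbf s$ among the objects that must stay separate.

The given clusters and the region of reduced intensity lie in a box $B=B_{j+C_R}$. We require in addition that the clusters of $\mathbf z,\mathbf z'$ at full intensity avoid $\hat B$. They are then unaffected by the conditioning and not adjacent to the given clusters. By Lemmas 2.5 and 3.2, this costs a further $C_Re^{-\kappa m}M^*_{j+m}$. The expectation is therefore at least
$$\varrho^2e^{j+m-n}\Big(g_{j+m}-\big(C_Re^{-\kappa m}+o(1)\big)M^*_{j+m}\Big).$$
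Choose $m$ large and then $\beta$ large, and use Proposition 3.6 and (3.2). ∎

## 4 Scaling relations for pivotal edges

Let $\Lambda_i$ be the centred cube of volume $e^i$. The *source at level $i$* is the measure $J(\mathbf x,\mathbf x')\,d\mathbf x\,d\mathbf x'$ on pairs with $\mathbf x\in\Lambda_i\times[i,i+1]$ and $u_x<u_{x'}\le n$. The density of pivotal edges at level $i$ is measured by
$$H(i,n)=e^{n-i}\int\Gamma\,d(\text{source}).$$

For upper bounds we replace the two endpoints by seeds. A *seed* $\mathbf o=(x_0,i)$ is an additional point with its own independent Poisson process of neighbours, of intensity $\mathbf 1\{u_y>i\}\bar J(\mathbf o,\mathbf y)\,d\mathbf y$. These neighbours otherwise behave as ordinary vertices. The cluster of a seed at any level $j\ge i$ is a leg.

The intensity of neighbours has bounded total mass. A seed therefore has exactly one neighbour, located at $\mathbf y$, with probability density at least $c\bar J(\mathbf o,\mathbf y)$. If $r_0$ is large, the source is thus dominated by a constant times the law $\mathbb P_i$ of two seeds at $(0,i)$. Let $D_j,D_j'$ be their legs, and put
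$$A(i,j)=e^{j-i}\,\mathbb E_i\big[V_j(D_j)V_j(D'_j);\,D_j\ne D'_j\big].$$
Lemma 3.7 also applies to these legs, because with probability at least $c$ the seeds have no neighbours above level $j$.

**Proposition 4.1.** *For large $\beta$ and $0\le i\le j\le n\le T$, the following hold.*

*(a) $A(i,j)\le CM(i,j)$.*

*(b) $H(i,n)\asymp M(i,n)$ if $n\ge i+1$.*

*(c) There is $R$ such that, for $j\ge i+R+1$, the following event has mass at least $ce^{i-j}M(i,j)$ under the source: both endpoints lie below level $j$, and their clusters at level $j$ are distinct and $R$-good with $x_0=0$.*

*(d) $M(i,n)\asymp M(i,j)\,M(j,n)$.*

*Proof.* Let $\bar H(i,n)=e^{n-i}\mathbb E_i[W_n(D_n)W_n(D_n');D_n\ne D_n']$. Lemma 3.1 at level $i$ gives $\bar H\le CM(i,n)$. Also $cg_i\le H\le C\bar H$, so (b) follows from Proposition 3.6.

A leg that is not $R$-good satisfies $W_j\le R^{-\kappa}V_j$ when $R$ is large. Hence, for any two legs,
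$$W_jW_j'\le R^2\,\mathbf 1\{\text{both are }R\text{-good}\}+R^{-\kappa}V_jV_j'.\tag{4.1}$$
Let $p_j$ be the $\mathbb P_i$-probability that the two legs at level $j$ are distinct and $R$-good. By Lemma 2.3 and domination,
$$A(i,j+m)\le Ce^{4\eta m}e^{j-i}\,\mathbb E_i[W_jW_j';D_j\ne D_j']+Ce^{-\kappa m}A(i,j).$$
Choosing $m$ and then $R$ large, we obtain for $j\ge i+R+1$
$$A(i,j+m)\le e^{-40\eta m}A(i,j)+Ce^{j-i}p_j .$$
On the other hand, Lemma 3.7 and (3.4) give
$$CM(i,n)\ge\bar H(i,n)\ge ce^{j-i}p_j\,e^{-20\eta(n-j)}.$$
Iterate the recursion downwards from level $n$ until $j-i$ is bounded, where $A\le C$. This yields $A(i,n)\le CM(i,n)+Ce^{-40\eta(n-i)}$. Together with (3.4) this proves (a), since the top level $n$ is arbitrary.

For (c), integrate (4.1) against the source, with top level $j$ and a larger $R$. Then use (a) and (b).

The upper bound in (d) follows from $\bar H(i,n)\le CA(i,j)M(j,n)$, which is Lemma 3.1. The lower bound follows from (c) and Lemma 3.7 if $j\ge i+R+1$, and from (3.4) otherwise. ∎

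We now differentiate $H(i,n)$ in the direction that raises $\varphi$ by $J/\beta$ on all pairs whose lower endpoint has level in $[i',i'+1]$. By Russo's formula, the derivative is a sum over a second edge, which can act in two ways.

- It attaches a third cluster to $K$ or $K'$, which increases $W_n(K)W_n(K')$. The two edges then act *in series*.
- It joins $K$ to $K'$, which destroys their distinctness. The two edges then act *in parallel*.

Accordingly, we write the derivative as $\mathrm{Ser}(i,i')-\mathrm{Par}(i,i')$, with both terms non-negative.

**Proposition 4.2.** *Let $\beta$ be large, $0\le i,i'\le n\le T$ and $j_0=i\vee i'$. Put $\Sigma=M(i,n)\sum_jM(i',j)$, summed over $j\in j_0+\mathbb N_0$ with $j\le n$. Then*
$$\mathrm{Ser}\le C\Sigma,\qquad\mathrm{Par}\le C\beta^{-1}\Sigma,\qquad\text{and}\qquad\mathrm{Ser}\ge c\Sigma\ \text{ if }j_0\le n-C_0 ,$$
*where $C_0$ is a constant.*

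*Proof.* **Four seeds.** Place seeds 1 and 2 at $\mathbf o=(0,i)$, and seeds 3 and 4 at $\mathbf o'=(y,i')$. Call their legs $D^1,\dots,D^4$. The two edges may share an endpoint. To cover this case, give each seed at $\mathbf o$ and each seed at $\mathbf o'$ an additional Poisson process of common neighbours, above level $j_0$, of intensity $\beta^{-1}\bar J(\mathbf o,\cdot)\bar J(\mathbf o',\cdot)$. Mecke's formula and the domination of sources by seeds give
$$\mathrm{Ser}\le C\beta e^{n-i-i'}\int\mathbb E\big[W_n(D^1_n)W_n(D_n^4);\ D_n^2=D_n^3,\ \ D^1_n,D^2_n,D^4_n\text{ distinct}\big]\,dy,$$
$$\mathrm{Par}\le C\beta e^{n-i-i'}\int\mathbb E\big[W_n(D^1_n)W_n(D_n^2);\ D_n^1=D_n^3\ne D_n^2=D_n^4\big]\,dy .$$

Let $\ell_1$ be the first level at which two legs merge. Call the two pairs *separated at level $j$* if every leg, enlarged by the maximal edge length at levels up to $j$, lies within horizontal distance $|y|/2$ of its seed. Let $j$ be the largest element of $j_0+\mathbb N_0$ below $\ell_1$ at which the pairs are separated, and let $j=j_0$ if there is none.

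On the event of separation, the two pairs of legs at level $j$ are determined by disjoint regions and so have the product law. At level $j_0$ this holds anyway, because one pair consists of its seeds only.

Put $j'=(j+1)\wedge\ell_1$. By the maximality of $j$,
$$|y|^d\le Ze^j,\qquad\text{where }Z=C\prod_{k=1}^4\big(1+Y_{j'}(D^k_{j'})\big).$$
Here and below, legs at a merging level are taken just before the merging vertex is added.

Condition on the legs at level $j$. Until they merge, they are dominated by independent copies whose shapes do not depend on $y$. Translate these copies so that their seeds have position zero. Two legs $k,k'$ from different pairs merge at level $d\ell$ at rate at most $C\beta^{-1}\Phi^{kk'}_\ell(y)$, where
$$\Phi_\ell^{kk'}(y)=e^{-\ell}\int f_{D_\ell^k}(x,\ell)\,f_{D_\ell^{k'}}(x-y,\ell)\,dx .$$
A merger forces $|y|^d\le Ce^\ell(1+Y_\ell^k+Y_\ell^{k'})$. By (2.2) and Young's inequality, with $1/r=1-b$,
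$$\|\Phi_\ell^{kk'}\|_{L^r(dy)}\le Ce^{(1-b)\ell}\,Y_\ell^kY_\ell^{k'}.\tag{4.2}$$
Two applications of Lemma 2.3, with $r=3$ and $r=4$, show that each leg satisfies, for $\ell\ge j'$,
$$\mathbb E\big[Y_\ell(1+Y_\ell)^2(1+Y_{j'})\,\big|\,D_j\big]\le Ce^{-\Delta(\ell-j)}V_j(D_j).\tag{4.3}$$

**Upper bound for Ser.** Let $\ell=\ell_1=j+s$. Remove the merging vertex by Mecke's formula, and restart from $D^1_\ell$ and $D^4_\ell$ with Lemma 3.1. This gives the factor $Ce^{\ell-n}M_\ell\,Y_\ell^1Y_\ell^4\prod_k(1+Y^k_\ell)$. By (4.2) and Hölder's inequality,
$$\int_{|y|^d\le Ze^j}\Phi^{23}_\ell\,dy\le CZe^je^{(1-b)s}\,Y^2_\ell Y^3_\ell .$$
Take expectations, first with (4.3) and then at level $j$. By (3.4), the contribution of $j$ is at most
$$CA(i,j)A(i',j)M(j,n)\int_0^\infty e^{(2-b-4\Delta+20\eta)s}ds .$$
The integral converges. Proposition 4.1 gives $\mathrm{Ser}\le C\Sigma$.

**Upper bound for Par.** By symmetry, suppose that legs 1 and 3 merge at $\ell_1=j+s_1$, and legs 2 and 4 at $\ell_2=j+s_2\ge\ell_1$. Restart with Lemma 3.1 just after the second merger. This gives $Ce^{\ell_2-n}M_{\ell_2}$ times the product of the values of $Y_{\ell_2}(1+Y_{\ell_2})$ for the two merged clusters, taken with $x_0=0$.

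By Lemmas 2.2 and 2.3, the conditional expectation of this product is at most
$$Ce^{-\Delta(s_2-s_1)}(1+Y^1_{\ell_1})^2(1+Y^3_{\ell_1})^2(1+Y^2_{\ell_2})^2(1+Y^4_{\ell_2})^2 .$$
Since $b>\frac12$, the exponent $r$ in (4.2) exceeds two. Hölder's inequality therefore gives
$$\int_{|y|^d\le Ze^j}\Phi^{13}_{\ell_1}\Phi^{24}_{\ell_2}\,dy\le CZe^je^{(1-b)(s_1+s_2)}\,Y^1_{\ell_1}Y^3_{\ell_1}Y^2_{\ell_2}Y^4_{\ell_2}.$$
There are now two merging rates of order $\beta^{-1}$. By (4.3) and (3.4), the contribution of $j$ is at most
$$C\beta^{-1}A(i,j)A(i',j)M(j,n)\iint e^{(1-b-\Delta)s_1+(2-b-3\Delta+20\eta)s_2}\,ds_1\,ds_2 .$$
Both coefficients in the exponent equal $\frac12-b+O(\eta)<0$. Hence $\mathrm{Par}\le C\beta^{-1}\Sigma$.

**Lower bound for Ser.** Keep only the terms in which the four endpoints are different. By Mecke's formula, these give $\beta e^{n-i-i'}$ times an integral over two sources and their relative translation $y$.

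Let $j\in j_0+\mathbb N_0$ satisfy $j_0+R+1\le j\le n-C$. Require the event of Proposition 4.1(c) for both sources, and require $R_1e^j\le|y|^d\le2R_1e^j$. If $R_1$ is large, the sources are separated, and the total mass is at least
$$ce^j\cdot e^{i-j}M(i,j)\cdot e^{i'-j}M(i',j).$$

As $\gamma>0$, there is $m_1$ such that $J\ge c$ between every point of $Q_{j+m_1}$ and the highest vertices of $D^2$ and $D^3$. Require that some vertex $\mathbf s\in Q_{j+m_1}$ be adjacent to both of these vertices. Require also that, after these two edges are deleted, the four legs and $\mathbf s$ lie in five distinct clusters of $\mathcal G_n$.

Then $D^2$ and $D^3$ first merge at $\mathbf s$, so the configuration determines both $\mathbf s$ and $j$. Mecke's formula and the two edges give a factor $c/\beta$. Lemma 3.7 gives a factor $ce^{j-n}M(j,n)$. Therefore
$$\mathrm{Ser}\ge c\sum_jM(i,j)M(i',j)M(j,n).$$
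By Proposition 4.1(d), consecutive terms of $\Sigma$ are comparable. The boundedly many omitted terms thus only affect the constant. ∎

## 5 Percolation beyond the exit level

The next argument is a spread-out block construction in the spirit of [20, 4]. We use the following finite-type case of [3, Theorem 3.1].

> Consider random graphs with independent edges, $O(\beta)$ nodes and boundedly many types of nodes. Suppose that the edge probabilities are $O(1/\beta)$ and depend only on the types. If the largest eigenvalue of the matrix of edge probabilities is at least $1+c$, then with probability $1-o(1)$ there is a component with at least $c'\beta$ nodes.

Uniformity over such graphs follows by passing to subsequences along which the rescaled type counts and edge probabilities converge.

**Lemma 5.1.** *(a) There are constants $n_1,m_1,c$ such that the following holds for large $\beta$. If $n_1\le n\le T$ and $\chi_n\ge(1+\eta)/\lambda_*$, then $\mathcal G_{n+m_1}$ has an infinite cluster of spatial density at least $c\beta e^{-n}$. Moreover, with probability tending to one, a large cube contains a connected subgraph of at least this density.*

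*(b) For every $\delta_1\in(0,\eta]$ and all large $\beta$, we have $T((1+\delta_1)\lambda_*)<\infty$.*

*Proof.* (a) Shift level $n$ to $0$, and let $\Lambda$ be a cube of side $L$. We define an auxiliary graph with two kinds of nodes.

- The *upper vertices* are the vertices in $\Lambda\times(0,m_0]$.
- The other nodes are the clusters $D$ of the graph on $\Lambda\times(-\infty,0]$.

Let $D^\top$ consist of those vertices of $D$ above level $-R$ whose edges to levels $(0,m_0]$ cannot leave $\Lambda$. We take $n_1=R+1$, so that $\iota=1$ on these levels. We keep the edges between upper vertices, and the edges from upper vertices to the sets $D^\top$. Given the nodes, these edges are independent.

Let $S=\sum_DW_0(D^\top)^2$. By Lemma 2.2, vertices below level $-R$ contribute at most $C\int_R^\infty e^{(\gamma-\Delta)s}ds$ to $\chi_n$. The same lemma shows that the effect of the boundary vanishes as $L\to\infty$. For large $R$ and $L$, we thus have
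$$\mathbb ES\ge\beta|\Lambda|(1+\tfrac34\eta)/\lambda_* .$$
By domination, $\operatorname{Var}S\le\mathbb E\sum_DW_0(D^\top)^4=O(\beta)$.

Discard the clusters with $|D^\top|>R'$. By Lemma 2.2, this lowers $\mathbb ES$ by at most $C_R\beta|\Lambda|/R'$. For large $R'$ and $\beta$, with probability as close to one as we wish, the remaining clusters therefore satisfy
$$S\ge\beta|\Lambda|(1+\tfrac12\eta)/\lambda_* .$$

Replace $J$ by a close minorant that is constant on products of cells of a fine finite partition. This is possible because $\rho$ is monotone. There are then boundedly many types: the cell of an upper vertex, and the vector of cell counts of $D^\top$.

Write the matrix of edge probabilities as $\left(\begin{smallmatrix}P&B\\B^{\mathsf T}&0\end{smallmatrix}\right)$, with the upper vertices first. Test it on the vector $(v,B^{\mathsf T}v)$, where $v(\mathbf y)=e^{(1/2-\delta)u_y}$ and $\delta=\eta\nu/4$. The quadratic form exceeds the squared norm by
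$$\langle v,Pv\rangle+|B^{\mathsf T}v|^2-|v|^2 .$$
Divide this by $\beta|\Lambda|$, and use (2.1) and the law of large numbers for the cell counts of upper vertices. Up to an error that is small when $m_0$, $L$ and $\beta$ are large and the partition is fine, the result is at least
$$\frac{\lambda}{\delta(\nu+\delta)}+\frac{\lambda^2}{(\nu+\delta)^2}\cdot\frac{1+\eta/2}{\lambda_*}-\frac1{2\delta}\ \ge\ \frac{(1+\eta/2)\,\nu}{2(\nu+\delta)^2}-\frac1{2(\nu+\delta)}>0.\tag{5.1}$$
The largest eigenvalue is therefore at least $1+c$. Hence, with probability as close to one as we wish, the graph on $\Lambda\times(-\infty,m_0]$ has a component with at least $c'\beta$ vertices above level $-R$.

Tile $\mathbb R^d$ by copies of $\Lambda$. Call a cube good if it has such a component, and select one. Different cubes are good independently.

As $\gamma>0$, we can choose $m_1$ such that $J\ge c$ between all points above a cube with levels in $[m_1-1,m_1]$ and all points above that cube or its neighbours with levels in $[-R,m_0]$. With probability $1-o(1)$ there are at least $c\beta$ vertices of the former kind. Each is adjacent to the selected components of two neighbouring good cubes with probability at least $c$. These two components are therefore connected with probability $1-o(1)$.

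The resulting block process has finite range of dependence. By [18], it dominates Bernoulli site percolation with parameter close to one. Since $d\ge2$, the latter has an infinite cluster of positive density and, with high probability, a cluster of positive density in a large cube [6]. Shifting back gives (a).

(b) Use the same construction with $n=1$ and without lower clusters. The middle term on the left of (5.1) is then absent. The sum of the other two is positive for $\delta=\delta_1\nu/2$. Hence some $\mathcal G_{n'}$ percolates, so that $\chi_{n'}=\infty$. ∎

## 6 Proofs of the theorems

Let $\beta$ be large, and put $\lambda_c=\sup\{\lambda:T(\lambda)=\infty\}$. By Lemmas 2.1 and 5.1(b), we have $\lambda_*\le\lambda_c\le(1+\eta/2)\lambda_*$, and $\lambda_c\to\lambda_*$ as $\beta\to\infty$.

Put $h(n)=H(0,n)$. Raising $n$ amounts to moving the ramp $\iota$ downwards, so Russo's formula gives
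$$\chi_n'=2\lambda h(n)>0\qquad(n\ge1).$$
Together with Lemma 2.1, this shows three things: $T(\lambda_c)=\infty$; $T$ is continuous where it is finite and larger than one; and $T(\lambda)\to\infty$ as $\lambda\downarrow\lambda_c$.

**Proposition 6.1.** *There is $\varepsilon_1>0$, not depending on $\beta$, such that $T(\lambda)\asymp(\lambda-\lambda_c)^{-1/2}$ for $0<\lambda-\lambda_c\le\varepsilon_1$.*

*Proof.* Let $T_0$ be a large constant. Consider the interval of those $\lambda\in(\lambda_c,(1+\eta)\lambda_*)$ for which $T>T_0$.

**Boundary values.** By Proposition 4.1,
$$H(i,j)\asymp h(j)/h(i)\qquad\text{for }1\le i\le j-1,\ j\le T,$$
and $h$ changes by at most a constant factor on unit intervals. Since $\int_1^Th\le C$, it follows that $h\le C$ and
$$\mu:=\min_{[1,T]}h\le C/T .$$
Clearly $h(1)\ge c$. The graph $\mathcal G_{T-1}$ does not percolate, so Lemma 5.1(a) implies $\chi_{T-m_1-1}<(1+\eta)/\lambda_*$. Thus $\chi$ increases by at least $\eta/\lambda_*$ over the last $m_1+1$ levels, and $h(T)\ge c$.

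**The Liouville inequality.** By shift invariance, differentiating $H(s,s+k)$ in $s$ again amounts to moving the ramp. We apply Proposition 4.2 with $i=s\ge1$ and $i'=0$. For large $\beta$, for $k\ge C_0$ and for $s+k\le T$, it gives
$$\frac{d}{ds}\log H(s,s+k)\asymp\int_s^{s+k}h(j)\,dj .$$
Integrate this over $[s,s+k]$. With $I=\int_s^{s+k}\int_{s'}^{s'+k}h(j)\,dj\,ds'$, we obtain
$$cI-C\le\log\frac{h(s)\,h(s+2k)}{h(s+k)^2}\le CI+C\qquad\text{whenever }[s,s+2k]\subset[1,T].\tag{6.1}$$
For $k\le C_0$, this inequality is trivial.

Apply (6.1) around a maximum point of $h$ on an interval $[s_1,s_2]$, taking $k$ to be its distance from the nearer endpoint. This gives
$$h\le C\max\big(h(s_1),h(s_2)\big)\quad\text{on }[s_1,s_2].\tag{6.2}$$

**The length of the bottleneck.** Let $I_z$ be the smallest interval containing $\{h\le z\}$. By (6.2), the set $I_{2z}\setminus I_z$ consists of at most two intervals, on which $z<h\le Cz$. By (6.1), each has length at most $Cz^{-1/2}$. Summing over $z=2^l\mu/2$, $l\ge0$, gives $T\le C\mu^{-1/2}$.

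Conversely, let $n_0$ be a minimum point of $h$. For $k\le\min(n_0-1,T-n_0)$, let $\Psi(k)$ be the maximum of $h/\mu$ on $[n_0-k,n_0+k]$. By (6.1),
$$\log\Psi(k)\le C+Ck^2\mu\,\Psi(k).$$
By continuity, $\Psi(k)\le C$ as long as also $k\le c\mu^{-1/2}$. Since $h(1),h(T)\ge c$ and $\mu$ is small, neither endpoint lies in this range. Hence
$$n_0\asymp T-n_0\asymp T\asymp\mu^{-1/2},\qquad\text{and}\qquad h\asymp\mu\ \text{ on }[n_0-c\mu^{-1/2},n_0].\tag{6.3}$$

**The depth of the bottleneck.** To differentiate in $\lambda$, sum Proposition 4.2, with $i=0$, over the integers $i'$. The layer $i'=0$ and the layers $i'>n-C_0$ carry at most a constant multiple of the total $\Sigma$ of the other layers. For large $\beta$ and $n$, the series terms therefore dominate, and
$$\partial_\lambda\log h(n)\asymp\iint_{1<i<j<n}\frac{h(j)}{h(i)}\,di\,dj .$$
Take $n=n_0$. By (6.2), the integrand is bounded. By (6.3), the integral is then of order $1/\mu$. So $\partial_\lambda h(n_0)\asymp1$ at every minimum point $n_0$.

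The minimum points stay away from the endpoints. Hence $\mu(\lambda)$ is locally Lipschitz, with one-sided derivatives of order one. Since $\mu\le C/T\to0$ as $\lambda\downarrow\lambda_c$, we conclude that $\mu\asymp\lambda-\lambda_c$.

By (6.3), $T\asymp(\lambda-\lambda_c)^{-1/2}$ on the interval considered. At its right endpoint, either $T=T_0$ or $\lambda=(1+\eta)\lambda_*$. Its length is therefore bounded below uniformly in $\beta$. ∎

*Proof of Theorem 1.1.* For finite $n\le T$, all clusters of $\mathcal G_n$ are finite. A point at level $u\le n$ can thus lie in an infinite cluster of $\mathcal G$ only if its cluster at level $n$ has an exit. By Lemma 2.2, this has probability at most $Ce^{-\Delta(n-u)}$.

The original graph is contained in a shifted copy of $\mathcal G$. Integrating against $e^{-u}du$ therefore gives $\theta\le Ce^{-\Delta n}$. In particular, $\theta=0$ at $\lambda=\lambda_c$, and hence for all $\lambda\le\lambda_c$.

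For $\lambda>\lambda_c$ close to $\lambda_c$, Lemma 5.1(a) applies with $n=T$. Hence
$$ce^{-T}\le\theta(\lambda/\beta)\le Ce^{-\Delta T}.$$
Thus $p_c=\lambda_c/\beta$, and Proposition 6.1 gives the stated bounds. ∎

*Proof of Theorem 1.2.* (a) After rescaling, the network at time $t$ is the age-dependent model on a torus of volume $t$, see [9]. By the law of large numbers in [11, Section 4], the proportion of vertices in clusters of size at most $k$ converges in probability to the corresponding probability in the infinite graph. Letting $k\to\infty$ gives $|\mathscr C_t|/t\le\theta(p)+o_{\mathbb P}(1)$.

For the lower bound, apply Lemma 5.1(a) with $n=T$ to a cube of half the side length of the torus. With high probability this gives $|\mathscr C_t|\ge ce^{-T}t$. Now use Theorem 1.1 and Proposition 6.1.

(b) Put $n=\log(1/r)$. The truncated graph contains $\mathcal G_n$ and is contained in a shifted copy of $\mathcal G_{n+1}$. For $\lambda$ close to $\lambda_c$, it therefore percolates if $T(\lambda)\le n-m_1$, and it does not percolate if $T(\lambda)\ge n+1$. The claim follows from Proposition 6.1. ∎
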